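\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\RE}{Re}

\title[The Brjuno condition and projective bundles]{On the Brjuno condition for embedded projective bundles over elliptic curves}
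\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the projective bundles over an elliptic curve, and the flat normal line bundles, for which every neighborhood is holomorphically linearizable. For a product, and for the curve itself, the Brjuno condition is necessary and sufficient. In higher codimension it is sufficient but not necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a compact submanifold of a complex manifold $X$. One would like to know when $X$ looks, near $Y$, like the normal bundle $N_{Y/X}$ near its zero section. For a negative normal bundle this is a formal question \cite{Gr}. For a flat one, small divisors appear. Arnol'd \cite{A} linearized the neighborhoods of an elliptic curve in a surface under a Diophantine condition. His theorem has been extended to tori \cite{IP,GS2}, to toroidal and Hopf manifolds \cite{SW}, and to finite \'etale quotients \cite{W}. Using a criterion of Gong and Stolovitch \cite{GS1}, Ogawa \cite{O} showed that the Brjuno condition is enough for an elliptic curve in a surface. In the other direction, non-linearizable neighborhoods with non-torsion normal bundle were found by Arnol'd \cite{A} and Ueda \cite{U}, and recently inside rational surfaces by Filip and Tosatti \cite{FT}.

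Koike and Stolovitch \cite{KS} proved linearizability for the product of an elliptic curve and $\PP^r$, assuming that $N_{Y/X}$ is Diophantine and that $T_X|_Y$ splits. For other projective bundles they assume in addition an extension property for vector bundles, their Condition~$\ast$. Our purpose is to replace these hypotheses by sharp ones. The setting is the following.
\begin{itemize}
\item $C=\C/\Lambda$ is an elliptic curve, and $\dist$ is a Euclidean distance on $\Pic^0(C)$ of diameter at most $1$.
\item $E\to C$ is a holomorphic vector bundle of rank $r+1$, and $\pi\colon Y=\PP(E)\to C$ is its projectivization. The case $r=0$, where $Y=C$, is allowed.
\item $N=N_1\oplus\dots\oplus N_d$ with $N_j\in\Pic^0(C)$, and $P\colon N\to C$ is the projection.
\end{itemize}
Since $\pi_1(Y)=\Lambda$ is abelian, every unitary flat bundle on $Y$ has the form $\pi^*N$. For $Q\in\N^d$ put $|Q|=\sum Q_j$ and $N^Q=\bigotimes N_j^{Q_j}$. Put also $N_0=\cO_C$. The small divisors are
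\[
\varepsilon(Q)=\min_{0\le j\le d}\dist(N^Q,N_j)\quad(|Q|\ge2),\qquad
\omega(m)=\min_{2\le|Q|\le m}\varepsilon(Q).
\]
The Diophantine condition asks that $\varepsilon(Q)\ge c|Q|^{-\tau}$ for some $c,\tau>0$.

\begin{definition}
The bundle $N$ is \emph{Brjuno} if no $\varepsilon(Q)$ vanishes and
\[
\sum_{k\ge1}2^{-k}\log\frac1{\omega(2^k)}<\infty .
\]
\end{definition}

\begin{definition}
An embedding $Y\subset X$ is \emph{linearizable} if the germ $(X,Y)$ is biholomorphic to the germ of $N_{Y/X}$ along the zero section. The pair $(Y,N)$ is \emph{rigid} if every embedding with $N_{Y/X}\cong\pi^*N$ is linearizable.
\end{definition}

Let $\ad E\subset\End E$ be the bundle of trace-free endomorphisms. The condition on $E$ is this one.
\begin{description}
\item[(Condition E)] $E$ is semistable, and there is $c>0$ such that $\dist(N^Q,L)\ge c^{|Q|}$ for all $Q\in\N^d\setminus\{0\}$ and all line subbundles $L\subset\ad E$ of degree zero.
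\end{description}
Only finitely many classes $L$ occur (see \S\ref{ss:fourier}). For a sum $E=\bigoplus L_i$ of line bundles of equal degree, they are the $L_i\otimes L_j^{-1}$.

The main result settles the problem in codimension one.

\begin{theorem}\label{thm:main}
Let $d=1$. The pair $(Y,N)$ is rigid if and only if $N$ is Brjuno and Condition~E holds. In particular, for every $r\ge0$, the pair $(C\times\PP^r,N)$ is rigid if and only if $N$ is Brjuno.
\end{theorem}

It is deduced from a statement valid in any codimension. Following Siegel \cite{S} (see also \cite{P}), set $\delta(Q)=1$ for $|Q|\le1$ and
\[
\delta(Q)=\frac1{\varepsilon(Q)}\max\{\delta(Q')\delta(Q''):Q'+Q''=Q,\ Q',Q''\in\N^d\setminus\{0\}\}\qquad(|Q|\ge2).
\]
\begin{description}
\item[(Condition S)] No $\varepsilon(Q)$ vanishes, and $\delta(Q)\le\kappa^{|Q|}$ for some $\kappa$ and all $Q$.
\end{description}
Every Brjuno bundle satisfies Condition~S (Lemma~\ref{lem:brjuno}).

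\begin{theorem}\label{thm:general}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] If Conditions S and E hold, then $(Y,N)$ is rigid. If $E$ is trivial, Condition~S alone suffices.
\item[(ii)] If $(Y,N)$ is rigid, then Condition~E holds, each $N_j$ with $j\geq 1$ is Brjuno, and $\varepsilon(Q)\ge c^{|Q|}$ for some $c>0$ and all $|Q|\ge2$.
\end{enumerate}
\end{theorem}

No splitting of $T_X|_Y$ is assumed. For (i) we first contract the projective spaces, as in \cite{KS}. We then encode the complex structure near $C$ in a single vector field. This makes the majorant method available and removes the need for a Newton scheme. The hard part of (ii) is the next theorem, which shows that Ogawa's result for elliptic curves is optimal.

\begin{theorem}\label{thm:curves}
Let $N\in\Pic^0(C)$ be neither torsion nor Brjuno. There is a non-compact surface $M\supset C$ with $N_{C/M}\cong N$ and with a holomorphic retraction onto $C$, such that every neighborhood of $C$ contains a non-constant holomorphic image of an elliptic curve disjoint from $C$.
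\end{theorem}

This is the analogue of Yoccoz's theorem on germs of $(\C,0)$ \cite{Y}, and the curves are Arnol'd's materialized resonances. If the monodromy group of $N$ is cyclic, non-linearizable neighborhoods can be obtained by suspending Yoccoz's germs; compare \cite[\S5.4]{U} and \cite{LTT}. For general $N$ a suspension would require two commuting germs with prescribed multipliers. We take from \cite{Y} the idea of gluing and uniformizing repeatedly, from the finest scale to the coarsest, but we apply it directly to the Cauchy--Riemann operator.

One might expect the Brjuno condition to be necessary for every $d$. It is not.

\begin{theorem}\label{thm:example}
For every $C$ and every $d\ge2$ there is an $N$ which satisfies Condition~S and has $\limsup_{m}\frac1m\log\frac1{\omega(m)}>0$. Thus $(C\times\PP^r,N)$ is rigid although $N$ is not Brjuno.
\end{theorem}

So the exponential bound in Theorem~\ref{thm:general}(ii) cannot be replaced by a subexponential one when $d\ge2$. The example also applies to germs of $(\C^2,0)$ (Remark~\ref{rem:germs}). For diffeomorphisms of real tori, a sufficient condition weaker than Brjuno's was found earlier by Argentieri and Corsi \cite{AC}. We do not know whether Condition~S is necessary for rigidity when $d\ge2$.

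\section{Some fundamentals}

The letters $c$ and $\kappa$ denote positive constants which may change from line to line. We write $\one_1,\dots,\one_d$ for the standard basis of $\Z^d$, and $\one_0=0$.

\subsection{Bundles on an elliptic curve}\label{ss:fourier}
For $\eta\in\C$ let $e_\eta(z)=\exp(\eta\bar z-\bar\eta z)$. Then
\[
|e_\eta|=1,\qquad \partial_{\bar z}e_\eta=\eta e_\eta,\qquad \partial_ze_\eta=-\bar\eta e_\eta .
\]
Let $\Gamma$ be the lattice of those $\eta$ with $e_\eta|_\Lambda=1$, and put $\dd\alpha=\min_{\eta\in\alpha+\Gamma}|\eta|$. Let $L(\alpha)$ be the quotient of $\C^2$ by the maps $(z,w)\mapsto(z+\lambda,e_{-\alpha}(\lambda)w)$, $\lambda\in\Lambda$. This identifies $\C/\Gamma$ with $\Pic^0(C)$. After rescaling $\Lambda$ we have $\dist(L(\alpha),L(\beta))=\dd{\alpha-\beta}\le1$. Write $N_j=L(\alpha_j)$, with $\alpha_0=0$, and $Q\cdot\alpha=\sum Q_j\alpha_j$. We use the coordinates $(z,w_1,\dots,w_d)$ on the universal cover of $N$.

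A section of $L(\alpha)^{-1}$ is a series $g=\sum_{\eta\in\alpha+\Gamma}g_\eta e_\eta$. The norm $|g|_1=\sum|g_\eta|$ is submultiplicative. By the Cauchy--Schwarz inequality, $|g|_1\le\kappa\|g\|_{C^2}$ uniformly in $\alpha$. If $\dd\alpha>0$ and $|g|_1<\infty$, then $\partial_{\bar z}u=g$ has a unique solution. It is of class $C^1$, and
\begin{equation}\label{eq:dbar}
|u|_1\le\frac{|g|_1}{\dd\alpha},\qquad |\partial_zu|_1=|g|_1,\qquad \|u\|_{L^2}\le\frac{\|g\|_{L^2}}{\dd\alpha}.
\end{equation}

We use two consequences of Atiyah's classification \cite{At,T}. First, $E$ is semistable if and only if $\End E=\cO_C\oplus\ad E$ is. Second, a semistable bundle of degree zero is a finite direct sum of bundles $L\otimes F$, where $L\in\Pic^0(C)$ and $F$ is an iterated extension of $\cO_C$. Such a bundle therefore has finitely many line subbundles of degree zero up to isomorphism, and it has a filtration whose quotients are among them.

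\subsection{Counting small divisors}\label{ss:trees}
Assume here that no $\varepsilon(Q)$ vanishes. Consider a rooted binary tree with $n$ leaves, each labelled by one of $1,\dots,d$. The \emph{weight} of a set of leaves is the vector in $\N^d$ that counts its labels. For an inner vertex $\nu$, let $Q_\nu$ be the weight of the set of leaves below $\nu$. Then $\delta(Q)$ is the maximum of $\prod_\nu\varepsilon(Q_\nu)^{-1}$ over the trees of total weight $Q$.

Fix a tree and $j\in\{0,\dots,d\}$. For $t>0$, call an inner vertex $\nu$ \emph{$t$-marked} if $\dd{Q_\nu\cdot\alpha-\alpha_j}<e^{-t}$. The $t$-marked vertices form a forest under the order of the tree. If $\nu$ has at most one child in this forest, we call the set of leaves whose lowest $t$-marked ancestor is $\nu$ a \emph{$t$-block}. Let $b_j(t)$ be the number of $t$-blocks.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] $\sum_\nu\log\varepsilon(Q_\nu)^{-1}\le2\sum_{j=0}^d\int_0^\infty b_j(t)\,dt$.
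\item[(b)] The weight $R$ of a $t$-block is non-zero. Either $\dd{R\cdot\alpha}<2e^{-t}$, or $|R|\ge2$ and $\dd{R\cdot\alpha-\alpha_j}<e^{-t}$.
\item[(c)] For fixed $j$, the $t$-blocks are pairwise disjoint. If $t<t'$, a $t$-block which meets a $t'$-block is contained in it.
\end{enumerate}
\end{lemma}

\begin{proof}
In a finite forest at least half of the vertices have at most one child. So there are at most $2b_j(t)$ marked vertices, and integration in $t$ gives (a). If $\nu$ has no child in the forest, then $R=Q_\nu$. If it has one child $\nu'$, then $R=Q_\nu-Q_{\nu'}$. This gives (b). Disjointness in (c) is clear. Two leaves of a $t$-block have the same $t$-marked ancestors, hence the same $t'$-marked ones, which gives the rest of (c).
\end{proof}

Let $q(t)=\min\{m\ge2:\omega(m)\le e^{-t}\}$. The following is Brjuno's counting argument \cite{B}.

\begin{lemma}\label{lem:brjuno}
$N$ is Brjuno if and only if $\int_0^\infty dt/q(t)<\infty$. In that case Condition~S holds.
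\end{lemma}

\begin{proof}
The Brjuno sum equals $\int_0^\infty\sum_{2^k\ge q(t)}2^{-k}\,dt$, and the integrand lies between $1/q(t)$ and $2/q(t)$. Next, $\dd{R\cdot\alpha}\ge\varepsilon(R+\one_1)$ for $R\ne0$. So the weight of a $t$-block satisfies $\omega(|R|+1)<2e^{-t}$, whence $2|R|\ge q(t-1)$. Therefore $b_j(t)\le2n/q(t-1)$, and Lemma~\ref{lem:blocks}(a) concludes.
\end{proof}

Since $\delta\ge1$, Condition~S implies
\begin{equation}\label{eq:exp}
\dd{Q\cdot\alpha}\ge\varepsilon(Q+\one_1)\ge\delta(Q+\one_1)^{-1}\ge c^{|Q|}\qquad(Q\ne0).
\end{equation}
In particular it implies Condition~E when $E$ is trivial. In the next lemma $\N^d$ carries the product order.

\begin{lemma}\label{lem:chain}
Assume Condition~S. Let $\beta\in\C$ satisfy $\dd{Q\cdot\alpha-\beta}\ge c^{|Q|}$ for all $Q\neq0$. Then there is $\kappa$ such that, for every chain $0<Q^1<\dots<Q^k$ in $\N^d$,
\[
\prod_{i=1}^k\dd{Q^i\cdot\alpha-\beta}^{-1}\le\kappa^{|Q^k|}.
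\]
\end{lemma}

\begin{proof}
Put $d_i=\dd{Q^i\cdot\alpha-\beta}$, and $\delta'(R)=\dd{R\cdot\alpha}\delta(R)$ for $R\ne0$. The definition of $\delta$ gives
\[
\delta(R)\delta(R')\le\delta'(R+R')\le\delta(R+R')\qquad(R,R'\ne0).
\]
Hence $\delta'$ is bounded below by $\min_{j\ge1}\dd{\alpha_j}>0$. As $k\le|Q^k|$, it suffices to prove
\[
\prod_{i=1}^kd_i^{-1}\prod_{i=1}^{k-1}\delta'(Q^{i+1}-Q^i)\le\frac{2^{k-1}\delta(Q^k-Q^1)}{\min_id_i}.
\]
This is clear for $k=1$. For $k>1$, choose $i$ with $d_i$ maximal. If $R$ is a gap of the chain adjacent to $Q^i$, then $\dd{R\cdot\alpha}\le2d_i$, so $d_i^{-1}\delta'(R)\le2\delta(R)$. If $Q^i$ lies between two gaps $R$ and $R'$, it follows that $d_i^{-1}\delta'(R)\delta'(R')\le2\delta'(R+R')$. We then delete $Q^i$ and apply the induction hypothesis. If $Q^i$ is an end of the chain, we delete it, apply the induction hypothesis, and use $\delta(R)\delta(Q^k-Q^1-R)\le\delta(Q^k-Q^1)$.
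\end{proof}

\subsection{Neighborhoods of $C$ as vector fields}
Consider a $\Lambda$-invariant vector field near the zero section of $N$ of the form
\begin{equation}\label{eq:L}
\cL=\partial_{\bar z}+A(z,w)\partial_z+\sum_{j=1}^dB_j(z,w)\partial_{w_j},\qquad A=O(|w|),\quad B_j=O(|w|^2),
\end{equation}
where $A$ and the $B_j$ are smooth, and holomorphic in $w$. It commutes with the $\partial_{\bar w_j}$. By the Newlander--Nirenberg theorem, $\cL$ and the $\partial_{\bar w_j}$ span the $(0,1)$-vectors of a complex structure near $C$. The normal bundle of $C$ is $N$, because $\cL w_j=O(|w|^2)$. If $A=0$, then $P$ is holomorphic for this structure. The converse uses a fiberwise holomorphic exponential map, a well-known device (compare \cite{Ka}).

\begin{lemma}\label{lem:field}
Every germ $(M,C)$ with normal bundle $N$ arises from a field \eqref{eq:L}.
\end{lemma}

\begin{proof}
Cover $C$ by holomorphic charts $\varphi_i$ of $M$, and let $\rho_i$ be a subordinate partition of unity on $C$. For $p\in C$ and $x\in M$ near $p$, put
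\[
\ell_p(x)=\sum_i\rho_i(p)\,(d\varphi_i)_p^{-1}\bigl(\varphi_i(x)-\varphi_i(p)\bigr)\in T_pM .
\]
This is holomorphic in $x$ and smooth in $(p,x)$, and $(d\ell_p)_p$ is the identity. Let $s\colon N\to T_M|_C$ be a smooth $\C$-linear splitting. Then $(p,w)\mapsto\ell_p^{-1}(s(w))$ is a diffeomorphism of germs $(N,C)\to(M,C)$, holomorphic on the fibers. Through it, $M$ has local holomorphic coordinates $z^*=z+O(|w|)$ and $w^*=w+O(|w|^2)$ which are holomorphic in $w$. The linear system $\cL z^*=\cL w^*=0$ has a unique solution $(A,B)$, and it has the required properties. Thus $\cL$ is the only $(0,1)$-field of this form, so it is globally defined.
\end{proof}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:main}}

In \S\S\ref{ss:model}--\ref{ss:bundle} we assume Conditions S and E, and $Y\subset X$ has normal bundle $\pi^*N$. In \S\ref{ss:nec} we use Theorem~\ref{thm:curves}, which is proved independently in \S\ref{s:curves}.

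\subsection{Construction of the base $(M,C)$}\label{ss:model}
The fibration in the next lemma is due to Koike and Stolovitch \cite[\S3]{KS}. We include a short proof.

\begin{lemma}\label{lem:model}
There are a manifold $M\supset C$ with normal bundle $N$ and a vector bundle $F\to M$ with $F|_C=E$ such that $(X,Y)\cong(\PP(F),\PP(E))$.
\end{lemma}

\begin{proof}
The normal bundle in $X$ of a fiber $Y_p\cong\PP^r$ is an extension of $\cO^d$ by $\cO$. Hence it is trivial and its $H^1$ vanishes. By Kodaira's theorem \cite{Ko}, the compact submanifolds of $X$ close to the $Y_p$ form a manifold $M\supset C$, with $T_pM=H^0(N_{Y_p/X})$. The evaluation map from the universal family to $X$ is then a local biholomorphism along the part lying over $C$. It maps this compact part bijectively onto $Y$, so it is biholomorphic near it. Since $H^1(\PP^r,T_{\PP^r})=0$, the family is a $\PP^r$-bundle near $C$. We have $\pi^*N_{C/M}\cong\pi^*N$, and applying $\pi_*$ gives $N_{C/M}\cong N$.

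Choose local trivializations of this bundle which extend those given by a cocycle $g_{ik}$ for $E$. Near $C$, each transition function has a unique lift to $SL_{r+1}$ extending a chosen $g_{ik}/(\det g_{ik})^{1/(r+1)}$. The coboundary of the lifts is locally constant, so it is the same as on $C$. It remains to extend $\det E$, together with the chosen roots, to $M$. By Proposition~\ref{prop:base} below, which concerns only $(M,C)$, there is a holomorphic retraction $M\to C$. Use a cover pulled back by it, and multiply the lifts by the pull-backs of the functions $(\det g_{ik})^{1/(r+1)}$. The result is a cocycle defining $F$.
\end{proof}

\subsection{Linearization of $(M,C)$}

\begin{proposition}\label{prop:base}
Under Condition~S, every germ $(M,C)$ with normal bundle $N$ is isomorphic to $(N,C)$ by a map which is the identity on $C$.
\end{proposition}

\begin{proof}
Take $\cL$ from Lemma~\ref{lem:field}. By the Cauchy estimates, the Taylor coefficients in $w$ satisfy $|A_Q|_1,|B_{j,Q}|_1\le\kappa^{|Q|}$. We look for $h(z,v)=v+\sum_{|Q|\ge2}h_Q(z)v^Q$ with
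\begin{equation}\label{eq:h}
\partial_{\bar z}h=B(z,h)-A(z,h)\,\partial_zh,
\end{equation}
where the component $h_{Q,j}$ is a section of $N_j\otimes N^{-Q}$. By \eqref{eq:dbar}, the $h_Q$ are determined recursively.

Put $\hat A(x)=\sum_{|Q|\ge1}(\kappa x)^{|Q|}$, $\hat B(x)=\sum_{|Q|\ge2}(\kappa x)^{|Q|}$ and $s=v_1+\dots+v_d$. By the implicit function theorem, the equation
\[
H=\hat B(s+H)+\hat A(s+H)H
\]
has a convergent solution $H=\sum_{|Q|\ge2}H_Qv^Q$. Its coefficients are non-negative. We claim that
\begin{equation}\label{eq:maj}
|\partial_{\bar z}h_{Q,j}|_1\le H_Q\,\varepsilon(Q)\delta(Q).
\end{equation}
By \eqref{eq:dbar}, this bounds both $|h_{Q,j}|_1$ and $|\partial_zh_{Q,j}|_1$ by $H_Q\delta(Q)$. Assume the claim in degrees less than $|Q|$. Each term in the coefficient of $v^Q$ on the right of \eqref{eq:h} is a coefficient of $A$ or $B$ times at least two coefficients of $h$ or $\partial_zh$. The indices $Q^i$ of the latter add up to $Q$, so $\prod\delta(Q^i)\le\varepsilon(Q)\delta(Q)$. Comparison with the equation for $H$ gives \eqref{eq:maj}. By Condition~S, the series $h$ converges in $C^1$ for small $v$.

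Next we solve $\partial_{\bar z}u=-A(z,h)(1+\partial_zu)$ for $u=\sum_{|Q|\ge1}u_Q(z)v^Q$, where $u_Q$ is a section of $N^{-Q}$. Let $A'(v)$ be the convergent series formed from the norms of the coefficients of $A(z,h)$. By \eqref{eq:dbar}, the series $\sum|\partial_{\bar z}u_Q|_1v^Q$ is majorized by $A'/(1-A')$. By \eqref{eq:dbar} and \eqref{eq:exp}, $u$ also converges in $C^1$.

By \eqref{eq:h}, in the variables $(z,v)$ defined by $w=h(z,v)$, the field $\cL$ acts as $\partial_{\bar z}+A(z,h)\partial_z$ on functions that are holomorphic on the fibers. It kills $v$ and $z+u$. So $(z+u,v)$ is a $\Lambda$-equivariant system of holomorphic coordinates, equal to $(z,0)$ on $C$.
\end{proof}

\subsection{Vector bundles near the zero section}\label{ss:bundle}
We now show that Condition~$\ast$ of \cite{KS} holds.

\begin{proposition}\label{prop:bundle}
Under Conditions S and E, let $F$ be a holomorphic vector bundle near the zero section of $N$ with $F|_C=E$. Then $F\cong P^*E$ near $C$.
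\end{proposition}

\begin{proof}
Take local holomorphic isomorphisms $P^*E\to F$ equal to the identity on $C$, and patch them by a partition of unity in $z$. This identifies $F$ with the smooth bundle $P^*E$ equipped with an operator $\bar\partial+a\,d\bar z$. Here $a=\sum_{|Q|\ge1}a_Qw^Q$, and $a_Q$ is a smooth section of $\End E\otimes N^{-Q}$ bounded by $\kappa^{|Q|}$. We need $G=I+\sum_{|Q|\ge1}G_Qw^Q$ with
\begin{equation}\label{eq:G}
\partial_{\bar z}G=-aG .
\end{equation}

Filter $\End E$ with quotients $L_1,\dots,L_m\in\Pic^0(C)$, as in \S\ref{ss:fourier}. By Condition~E and \eqref{eq:exp}, we have $\dist(N^Q,L_l)\ge c^{|Q|}$ for $Q\neq0$. In a smooth splitting of the filtration, the operator $\partial_{\bar z}$ on $\End E\otimes N^{-Q}$ is triangular. Its off-diagonal entries have order zero and do not depend on $Q$. By \eqref{eq:dbar}, it is invertible on smooth sections, and the $L^2$ norm of its inverse is at most $\kappa\prod_l\dist(N^Q,L_l)^{-1}$.

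Solving \eqref{eq:G} recursively writes $G_Q$ as a sum over the chains $0<Q^1<\dots<Q^k=Q$. There are at most $(2d)^{|Q|}$ chains. The term of a chain has $L^2$ norm at most
\[
\kappa^{|Q|}\prod_l\prod_i\dist(N^{Q^i},L_l)^{-1}.
\]
By Lemma~\ref{lem:chain}, $\|G_Q\|_{L^2}$ grows at most exponentially. So $G$ converges in $L^2$ near $C$ and is a weakly holomorphic map $P^*E\to F$. Hence it is holomorphic, and it equals $I$ on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
By Lemma~\ref{lem:model} and Propositions \ref{prop:base} and \ref{prop:bundle}, the germ $(X,Y)$ is isomorphic to $(\PP(P^*E),Y)$. The manifold $\PP(P^*E)=Y\times_CN$ is the total space of $\pi^*N$. The assertion on trivial $E$ follows from \eqref{eq:exp}.
\end{proof}

\subsection{Necessary conditions}\label{ss:nec}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
Let $(Y,N)$ be rigid. Suppose that $M\supset C$ has normal bundle $N$ and that $F\to M$ extends $E$. Then $(\PP(F),Y)$ has a linearization. It induces an automorphism of the total space of $\pi^*N$, linear on the fibers. Composing with the inverse of this automorphism, we may assume that the linearization is the identity on $Y$ and on the normal bundle. Every holomorphic map $\PP^r\to N$ is constant. So the linearization descends to an isomorphism $\psi\colon(M,C)\to(N,C)$, which is the identity on $C$ and on the normal bundle. In particular, such a $\psi$ exists whenever $M$ retracts holomorphically onto $C$.

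\emph{The bound on $\varepsilon(Q)$.} Let $M$ be given by \eqref{eq:L} with $A=0$. Inverting the vertical part of $\psi$ on each fiber gives a convergent solution of $\partial_{\bar z}h=B(z,h)$. As $\dd{Q\cdot\alpha}=\dd{(Q+\one_1)\cdot\alpha-\alpha_1}$, we need only bound the divisors with $j\ge1$.

If $N^Q\cong N_j$ with $|Q|\ge2$, take $\cL=\partial_{\bar z}+w^Q\partial_{w_j}$. Then the periodic function $h_{Q,j}$ satisfies $\partial_{\bar z}h_{Q,j}=1$, which is impossible. So no divisor vanishes. If the bound fails, there are $Q^k$, $j_k$ and $\eta_k\in Q^k\cdot\alpha-\alpha_{j_k}+\Gamma$ with $|Q^k|$ strictly increasing and $0<|\eta_k|\le k^{-|Q^k|}$. Take
\[
\cL=\partial_{\bar z}+\sum_k\pm\, e_{\eta_k}w^{Q^k}\partial_{w_{j_k}} .
\]
The coefficient of $e_{\eta_k}$ in $h_{Q^k,j_k}$ is $(\pm1+b_k)/\eta_k$, where $b_k$ depends only on the earlier signs. Choose the signs so that $|\pm1+b_k|\ge1$. Then $h$ diverges, a contradiction.

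\emph{Each $N_j$ is Brjuno.} By the previous step, no $N_j$ with $j\geq1$ is torsion. The pull-back of $N_j$ by a non-constant map from an elliptic curve therefore has no non-zero section. So every non-constant holomorphic map from an elliptic curve to $N$ has its image in $C$. Suppose that $N_j$ is not Brjuno. Take the surface which Theorem~\ref{thm:curves} gives for $N_j$, and let $M$ be the total space of the pull-back of $\bigoplus_{i\ne j}N_i$ to it. Then $M$ retracts onto $C$ and has normal bundle $N$, but $\psi$ cannot exist.

\emph{Condition E.} Let $M$ be a neighborhood of $C$ in $N$. Let $F=(P^*E,\bar\partial+a\,d\bar z)$, where $a$ is smooth, holomorphic in $w$, trace-free and zero on $C$. The horizontal part of $\psi$ is $z+\sum_{Q\ne0}u_Qw^Q$ with $u_Q\in H^0(N^{-Q})=0$. So $P\circ\psi=P$, and we get an isomorphism $\PP(P^*E)\to\PP(F)$ over a neighborhood of $C$ which is the identity on $Y$. Lift it to $G$ with $\det G=1$ and $G|_C=I$. Then $G$ is holomorphic in $w$, and $G^{-1}(\partial_{\bar z}G+aG)$ is scalar and trace-free. So $G$ solves \eqref{eq:G}.

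For $a=a_Qw^Q$ this gives $\partial_{\bar z}G_Q=-a_Q$. Hence $H^1(\ad E\otimes N^{-Q})=0$ for all $Q\ne0$, and $H^0$ vanishes too by Riemann--Roch. A bundle of positive degree on $C$ has a non-zero section. So $\ad E$ has no subbundle of positive degree, and $E$ is semistable. Moreover, no $N^Q$ with $Q\ne0$ embeds in $\End E$, so \eqref{eq:G} has only one formal solution.

Suppose that the bound in Condition~E fails for $L=L(\beta)\subset\ad E$. Choose $\eta_k\in Q^k\cdot\alpha-\beta+\Gamma$ with $|Q^k|$ strictly increasing and $0<|\eta_k|\le k^{-|Q^k|}$. Let $\tau$ be the flat frame of $L$ over $\C$, viewed as a holomorphic endomorphism of the pull-back of $E$. For $a=\sum_ke_{\eta_k}w^{Q^k}\tau$, the formal solution is
\[
G=\exp\Bigl(-\sum_k\eta_k^{-1}e_{\eta_k}w^{Q^k}\tau\Bigr).
\]
Its logarithm diverges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem~\ref{thm:general} with Lemma~\ref{lem:brjuno}.
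\end{proof}

\section{Proof of Theorem \ref{thm:curves}}\label{s:curves}

In this section $d=1$ and $N=L(\alpha)$. We complexify $\bar z$ to an independent variable $z'$ and put
\[
S_\sigma=\{x=(z,z')\in\C^2:|z'-\bar z|<\sigma\},\qquad D=\partial_{z'},\qquad e_\eta(x)=\exp(\eta z'-\bar\eta z).
\]
Then $\sup_{S_\sigma}|e_\eta|=e^{\sigma|\eta|}$. For $\lambda\in\Lambda$ write $x+\lambda=(z+\lambda,z'+\bar\lambda)$. Let $\Delta_R=\{|w|<R\}$. Let $\cH_\sigma(R)$ be the space of bounded holomorphic functions on $S_\sigma\times\Delta_R$ such that $f(x,0)=0$ and $f(x+\lambda,e_{-\alpha}(\lambda)w)=f(x,w)$, with the sup norm. Integration over the tori $z'-\bar z=\mathrm{const}$, $|w|=\mathrm{const}$ gives
\begin{equation}\label{eq:coef}
f=\sum_{k\ge1}\ \sum_{\eta\in k\alpha+\Gamma}f_{k,\eta}\,e_\eta w^k,\qquad|f_{k,\eta}|\le\|f\|\,e^{-\sigma|\eta|}R^{-k}.
\end{equation}

\begin{definition}
Let $\sigma\ge1$. A \emph{cycle of period $p$} of $f\in\cH_\sigma(R)$ is a holomorphic map $\zeta\colon S_1\to\Delta_R\setminus\{0\}$ such that $D\zeta=\zeta f(x,\zeta)$ and $\zeta(x+\lambda)=e_{-\alpha}(\lambda)\zeta(x)$ for all $\lambda\in p\Lambda$.
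\end{definition}

The field $\partial_{\bar z}+f(z,\bar z,w)w\partial_w$ has the form \eqref{eq:L} with $A=0$. It makes the disc bundle a surface $M_f$ which retracts holomorphically onto $C$. A cycle of period $p$ gives a holomorphic map $z\mapsto(z,\zeta(z,\bar z))$ from $\C/p\Lambda$ to $M_f\setminus C$. So we must find an $f$ with arbitrarily small cycles.

\subsection{Construction at one small divisor}
The next proposition creates one new cycle and moves the old ones closer to $C$.

\begin{proposition}\label{prop:step}
There are $K\ge1$ and $\epsilon_0>0$, depending only on $\Lambda$, with the following property. Let $q\ge1$ be an integer, and let $\xi\in q\alpha+\Gamma$ and $\epsilon=|\xi|$ satisfy $0<\epsilon\le\min(\epsilon_0,1/q)$. Put $a=q^{-1}\log(1/\epsilon)$, and let $1+\epsilon\le\sigma\le2$. For every $g\in\cH_\sigma(1)$ with $\|g\|\le\epsilon^K$ there is $f\in\cH_{\sigma-\epsilon}(1)$ with $\|f\|\le\epsilon^{1/3}$ such that:
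\begin{enumerate}
\item[(a)] $f$ has a cycle $\zeta_0$ of period $q$ with $e^{-a}\le|\zeta_0|\le e^{-a/3}$;
\item[(b)] for each cycle $\zeta$ of $g$ with $|\zeta|\le e^{-5/q}$, there is a cycle $\zeta'$ of $f$ of the same period with $e^{-a}\le|\zeta'/\zeta|\le e^{-a/3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=\epsilon^{-1/2}$, $\beta=\xi/q$ and $\sigma'=\sigma-\epsilon/2$. Dilate the fiber so that $g\in\cH_\sigma(16^{1/q})$. The cycles in (b) then satisfy $|\zeta|^q\le1/9$. We shall construct $f\in\cH_{\sigma-\epsilon}(T^{1/q})$ with $\|f\|\le\epsilon^{1/3}$, and cycles with
\begin{equation}\label{eq:goal}
\tfrac12\le|\zeta_0|^q\le2,\qquad\tfrac12\le|\zeta'/\zeta|^q\le2 .
\end{equation}
When both fibers are scaled back to the unit disc, these two quantities lie between $\frac12\epsilon^{1/2}$ and $32\epsilon^{1/2}$. They then lie in $[\epsilon,\epsilon^{1/3}]$, as required.

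Call a function \emph{negligible} if it is bounded by $\epsilon^{K-k}$, where $k$ is an absolute constant. Finitely many such $k$ will occur, and $K$ is chosen much larger than all of them. Constants depending on $\Lambda$ are at most $1/\epsilon$ if $\epsilon_0$ is small. We write $y=w^q$ and describe sets in the $w$-plane by conditions on $y$. We work in the disc $|y|<5T$. Its radius is at most $5T$, and on it $y$ is an $\epsilon^{-2}$-Lipschitz function of $w$, because $q\le1/\epsilon$. So a margin of fixed size in $y$ gives a margin of at least $\epsilon^3$ in $w$. By the Cauchy estimates, derivatives of negligible holomorphic functions are negligible once such a margin, or a margin $\epsilon/2$ in $\sigma$, is removed.

\smallskip
\emph{Step 1: an equation without small divisors.} Let $\mathcal B$ be the Banach algebra of series
\[
u=\sum_{k\ge0}\ \sum_{\eta\in k\alpha+\Gamma}u_{k,\eta}(\Theta)\,e_\eta(x)v^k,\qquad
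\|u\|_{\mathcal B}=\sum_{k,\eta}\ \sup_{\Delta_4}|u_{k,\eta}|\;e^{\sigma'|\eta|}4^{k/q}<\infty,
\]
where the $u_{k,\eta}$ are holomorphic functions of an auxiliary variable $\Theta\in\Delta_4$. Let $\Theta_\eta$ minimize $t\mapsto\RE(\eta t/\xi)$ on $\overline{\Delta_4}$. Define
\[
(Ju)_{k,\eta}(\Theta)=\frac1\xi\int_{\Theta_\eta}^{\Theta}e^{\eta(t-\Theta)/\xi}u_{k,\eta}(t)\,dt ,
\]
integrating along the segment. On that segment the exponential has modulus at most $1$. So $\|J\|\le8/\epsilon$. Moreover $(D+\xi\partial_\Theta)Ju=u$.

Consider the map $u\mapsto g(x,ve^u)=\sum g_{k,\eta}e_\eta v^ke^{ku}$ on the ball $\|u\|_{\mathcal B}\le(\log2)/q$. By \eqref{eq:coef}, both its size and its Lipschitz constant are at most
\[
\|g\|\sum_{k\ge1}k\,2^{-k/q}\sum_{\eta\in k\alpha+\Gamma}e^{-\epsilon|\eta|/2}\le\kappa\,q^2\epsilon^{-2}\|g\| .
\]
So $u\mapsto J(g(x,ve^u))$ is a contraction of this ball. Its fixed point is negligible and satisfies
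\begin{equation}\label{eq:u}
(D+\xi\partial_\Theta)u=g(x,ve^u)\qquad(x\in S_{\sigma'},\ |v|^q<4,\ |\Theta|<4).
\end{equation}

\smallskip
\emph{Step 2: two fields which are conjugate on a strip.} Put
\[
\tilde g(x,v)=g(x,e_{-\beta}(x)v),\qquad\tilde u(x,v,\Theta)=u(x,e_{-\beta}(x)v,\Theta).
\]
On $S_2$ we have $e^{-2\epsilon}\le|e_\beta|^q\le e^{2\epsilon}$, so the domains change very little. These functions are invariant under
\begin{equation}\label{eq:action}
(x,v)\mapsto(x+\lambda,\vartheta_\lambda v),\qquad\vartheta_\lambda=e_{\beta-\alpha}(\lambda),\quad\lambda\in\Lambda .
\end{equation}
Since $q(\beta-\alpha)\in\Gamma$, we have $\vartheta_\lambda^q=1$. Let $\Lambda$ act on $(x,w)$ by the same formula, so that $y$ is invariant. Define
\[
Z=(1+y)w\partial_w,\qquad\phi(w)=w(1+y)^{-1/q},\qquad\Theta(w)=\log(-y)-\log(1+y),
\]
with principal branches. The map $\phi$ is injective on $\{\RE y>-3/4\}$, and there $|\phi|^q=|y/(1+y)|<3$ and $Z\phi=\phi$. On the strip $\{-3/4<\RE y<-1/4\}$ we have $1/3<|y/(1+y)|<3$, hence $|\Theta|<4$, and $Z\Theta=q$. Put
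\[
\cL_0=D+\beta Z,\qquad\cL_1=D+\bigl(\beta+\tilde g(x,\phi(w))\bigr)Z\quad(\RE y>-3/4).
\]
The field $\cL_1$ is the pull-back by $\phi$ of $D+(\beta+\tilde g)v\partial_v$, and $\cL_1-\cL_0$ is negligible.

On the strip, let $U(x,w)=\tilde u(x,\phi(w),\Theta(w))$. By \eqref{eq:u}, $\cL_0U=\tilde g(x,\phi e^U)$. Following the flow of $Z$ from $w$ for the time $U$ gives
\[
\gamma(x,w)=we^U\bigl(1+y(1-e^{qU})\bigr)^{-1/q}.
\]
The difference $\gamma-w$ is negligible. For $-0.7\le\RE y\le-0.3$ we have $\phi\circ\gamma=\phi e^U$, so
\[
\cL_0(\phi\circ\gamma)=\bigl(\beta+\tilde g(x,\phi\circ\gamma)\bigr)\,\phi\circ\gamma .
\]
Thus $(x,w)\mapsto(x,\gamma(x,w))$ carries $\cL_0$ to $\cL_1$. It commutes with \eqref{eq:action}.

\smallskip
\emph{Step 3: uniformization of the fibers.} Fix a smooth function $\chi$ with support in $(-0.7,-0.3)$ and equal to $1$ on $[-0.6,-0.4]$. On the disc $|y|<4T$, put
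\[
\Psi(x,w)=w+\chi(\RE y)\,(\gamma(x,w)-w).
\]
The difference $\Psi-w$ and its first derivatives in $w$ and $\bar w$ are negligible. So $\Psi(x,\cdot)$ is an embedding. Let $\mu(x,\cdot)=\Psi_{\bar w}/\Psi_w$ on $\{\RE y>-1/2,\ |y|<4T\}$, and $\mu=0$ elsewhere. This is negligible, and holomorphic in $x$ with values in $L^\infty$.

We use the following form of the Ahlfors--Bers theorem \cite{AB}. If $\mu$ is supported in $\overline{\Delta_\varrho}$ and $\|\mu\|_\infty$ is below an absolute constant, there is a unique quasiconformal homeomorphism $\Phi^\mu$ of $\C$ with Beltrami coefficient $\mu$, with $\Phi^\mu(0)=0$ and with $\Phi^\mu(w)/w\to1$ at infinity. It satisfies $|\Phi^\mu(w)-w|\le\kappa\varrho\|\mu\|_\infty$ on $\Delta_\varrho$, and $\Phi^\mu(w)$ is holomorphic in $\mu$.

Our $\mu$ vanishes on $|y|<0.3$. So $\Phi^\mu$ is holomorphic there, and $(\Phi^\mu)'(0)-1$ is negligible. Let $\Phi(x,\cdot)=\Phi^\mu/(\Phi^\mu)'(0)$. Then $\Phi-w$ is negligible on $|y|<4T$. By uniqueness, $\Phi$ commutes with \eqref{eq:action}. It is holomorphic in $(x,w)$ where $\RE y<-0.4$, since $\mu=0$ there.

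Where $\RE y>-0.6$, the maps $\Phi$ and $\Psi$ have the same Beltrami coefficient. So the fiberwise composite $\Phi_1=\Phi\circ\Psi^{-1}$ is defined and holomorphic in $w$ on $\{\RE y>-0.58,\ |y|<3.5T\}$. It is holomorphic in $x$ as well, by the Cauchy formula
\[
\Phi_1(x,w)=\frac1{2\pi i}\int_{|t-w|=\epsilon^3}\frac{\Phi(x,t)\,d_t\Psi(x,t)}{\Psi(x,t)-w}.
\]
The difference $\Phi_1-w$ is negligible, and $\Phi_1=w+O(w^2)$. By construction,
\begin{equation}\label{eq:split}
\Phi=\Phi_1\circ\gamma\qquad\text{on }\{-0.55<\RE y<-0.45,\ |y|<3T\}.
\end{equation}

\smallskip
\emph{Step 4: the new field and its cycles.} At a point $(x,\Phi(x,w))$ with $|y|<3T$, define
\[
\cL=\Phi_*\cL_0\quad\text{if }\RE y<-0.45,\qquad\cL=(\Phi_1)_*\cL_1\quad\text{if }\RE y>-0.55 .
\]
The two definitions agree by \eqref{eq:split} and Step~2. Since $\Phi(x,\cdot)$ is a homeomorphism close to the identity, $\cL$ is a well-defined holomorphic field on $S_{\sigma-\epsilon}\times\{|y|<2T\}$. It is invariant under \eqref{eq:action}. By the Cauchy estimates, $\cL-\cL_0$ is negligible there. As $\Phi_1=w+O(w^2)$ and $\tilde g(x,0)=0$, we can write
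\[
\cL=D+(\beta+\tilde f)w\partial_w,\qquad\tilde f(x,0)=0 .
\]
By the maximum principle, $\tilde f-\beta y$ is negligible. Since $|\beta y|\le2\epsilon^{1/2}$, we get $|\tilde f|\le\epsilon^{1/3}$. Set $f(x,w)=\tilde f(x,e_\beta(x)w)$. It belongs to $\cH_{\sigma-\epsilon}(T^{1/q})$.

If $w_0^q=-1$, then $\cL_0$ is tangent to $\{w=w_0\}$. Also $\vartheta_\lambda=1$ for $\lambda\in q\Lambda$. So $\zeta_0=e_{-\beta}\,\Phi(x,w_0)$ is a cycle of $f$ of period $q$, and it satisfies \eqref{eq:goal}.

Finally let $\zeta$ be as in (b), and put $v=e_\beta\zeta$. Then $|v|^q\le1/8$. The function $w=\phi^{-1}(v)=v(1-v^q)^{-1/q}$ satisfies $|w|^q\le1/7$ and $8/9\le|w/v|^q\le8/7$, and $\cL_1$ is tangent to its graph. So $\zeta'=e_{-\beta}\,\Phi_1(x,w)$ is a cycle of $f$ with the same period as $\zeta$. By the Schwarz lemma, $\Phi_1(x,w)/w-1$ is negligible. This gives \eqref{eq:goal}.
\end{proof}

\subsection{Iteration}

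\begin{lemma}\label{lem:scales}
If $L(\alpha)$ is neither torsion nor Brjuno, there are $q_j\ge1$ and $\xi_j\in q_j\alpha+\Gamma$, for $j\ge1$, such that $\epsilon_j=|\xi_j|$ and $a_j=q_j^{-1}\log(1/\epsilon_j)$ satisfy
\begin{gather*}
0<\epsilon_j\le\min(\epsilon_0,1/q_j),\qquad\epsilon_{j+1}\le\epsilon_j^{3K},\\
\sum_j\epsilon_j<1,\qquad\sum_j\frac1{q_j}<\infty,\qquad\sum_ja_j=\infty .
\end{gather*}
\end{lemma}

\begin{proof}
For large $t$, the number $q(t)$ is the least $q\ge1$ with $\dd{q\alpha}\le e^{-t}$. Start from a large $t_1$. Define inductively
\[
q_j=q(t_j),\qquad\epsilon_j=\dd{q_j\alpha},\qquad t_{j+1}=3K\log(1/\epsilon_j),
\]
and choose $\xi_j\in q_j\alpha+\Gamma$ of modulus $\epsilon_j$. Then $\epsilon_{j+1}\le\epsilon_j^{3K}$, $\epsilon_j\le\epsilon_0$ and $\sum\epsilon_j<1$. Since $q(t)$ is non-decreasing, Lemma~\ref{lem:brjuno} gives
\[
\infty=\int_{t_1}^\infty\frac{dt}{q(t)}\le\sum_j\frac{t_{j+1}}{q_j}=3K\sum_ja_j .
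\]
The element $q_{j+1}\xi_j-q_j\xi_{j+1}$ of $\Gamma$ is non-zero, because $q_{j+1}\epsilon_j>q_j\epsilon_{j+1}$. So $2q_{j+1}\epsilon_j\ge c$, and $\sum1/q_j<\infty$. Finally, discard the indices with $q_j>1/\epsilon_j$. For them $a_j\le\epsilon_j\log(1/\epsilon_j)$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Fix $n$. Start with $g=0$ and $\sigma=2$, and apply Proposition~\ref{prop:step} with $(q_j,\xi_j)$ for $j=n,n-1,\dots,1$. Each output is an admissible next input, because $\epsilon_{j+1}^{1/3}\le\epsilon_j^K$. We obtain $f_n\in\cH_1(1)$ with $\|f_n\|\le1$.

The sums $\sum_{i=2}^m(a_i/3-5/q_{i-1})$ tend to infinity with $m$. So for infinitely many $m$ the sum exceeds all the preceding ones. For these $m$,
\[
\frac13\sum_{j<i\le m}a_i\ge\frac5{q_j}\qquad(1\le j<m).
\]
Take such an $m$, and $n\ge m$. By this inequality, the cycle created at step $m$ satisfies the hypothesis of (b) at every later step. So $f_n$ has a cycle $\zeta_{n,m}$ of period $q_m$ with
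\[
e^{-A_m}\le|\zeta_{n,m}|\le e^{-A_m/3},\qquad A_m=a_1+\dots+a_m .
\]
By Montel's theorem and a diagonal argument, we may assume that $f_n\to f$ and $\zeta_{n,m}\to\zeta_m$ locally uniformly, for all these $m$. Each $\zeta_m$ satisfies the same two bounds and is a cycle of $f$. Since $A_m\to\infty$, the surface $M_f$ has the required property.
\end{proof}

\begin{remark}
The surface $M_f$ is not even vertically linearizable. Local defining functions of $C$ with constant unitary transitions would restrict, on a small cycle, to a nowhere vanishing holomorphic section of the pull-back of $N$ to $\C/q_m\Lambda$. So the Brjuno condition is also optimal for Ueda's problem \cite{U} on elliptic curves.
\end{remark}

\section{Proof of Theorem \ref{thm:example}}

We place exponentially small divisors in directions $Q/|Q|$ which tend rapidly to a coordinate axis. A tree then cannot profit from many of them at once.

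\subsection{Construction of the normal bundle}
Write $\|\theta\|$ for the distance from $\theta\in\R$ to $\Z$. Let $\theta_1=(\sqrt5-1)/2$. Then $\|a\theta_1\|\ge c_0/|a|$ for integers $a\ne0$, and $\|F\theta_1\|\asymp1/F$ for Fibonacci numbers $F$, with absolute constants. Fix a large integer $n_1$. Put $n_{k+1}=n_k+F_k$, where $F_k$ is a Fibonacci number in $[e^{n_k},2e^{n_k}]$. The limit $\theta_2=-\lim n_k\theta_1$ exists in $\R/\Z$. Since $n_k\theta_1+\theta_2=-\sum_{i\ge k}F_i\theta_1$ in $\R/\Z$,
\begin{equation}\label{eq:nk}
\|n_k\theta_1+\theta_2\|\asymp e^{-n_k}.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
There is $c>0$ with the following property. Let $(a,b)\in\Z^2\setminus\{0\}$ and $m=|a|+|b|$. Either $\|a\theta_1+b\theta_2\|\ge cm^{-4}$, or there is $k$ such that $a=bn_k$ and $\|a\theta_1+b\theta_2\|\ge ce^{-n_k}$.
\end{lemma}

\begin{proof}
Let $k$ be the least index with $m\le e^{n_k/3}$. Then $n_k\le\max(n_1,3m^3)$. Write
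\[
a\theta_1+b\theta_2=(a-bn_k)\theta_1+b(n_k\theta_1+\theta_2).
\]
Modulo $\Z$, the second term has size comparable to $|b|e^{-n_k}$, which is at most $e^{-2n_k/3}$. This settles the case $a=bn_k$. Otherwise the first term has size at least $c_0/(mn_k)\ge c_0e^{-n_k/3}/n_k$. For large $n_1$ this is more than twice the size of the second. So the sum has size at least $c_0/(2mn_k)\ge cm^{-4}$.
\end{proof}

Let $\gamma_0$ be a primitive vector of $\Gamma$. Then $\dd{\theta\gamma_0}\asymp\|\theta\|$. Define $N$ by
\[
\alpha_1=\dots=\alpha_{d-1}=\theta_1\gamma_0,\qquad\alpha_d=\theta_2\gamma_0 .
\]
For $R\in\Z^d$ put $\bar R=(R_1+\dots+R_{d-1},R_d)$. If $|Q|\ge2$, then $\overline{Q-\one_j}\ne0$. So no $\varepsilon(Q)$ vanishes, by Lemma~\ref{lem:dichotomy}. By \eqref{eq:nk}, $\omega(n_k+1)\le\kappa e^{-n_k}$. Hence the upper limit in Theorem~\ref{thm:example} is positive, and the terms of the Brjuno series do not tend to zero.

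\subsection{Verification of Condition S}
Fix a tree with $n$ leaves and an index $j$. By Lemma~\ref{lem:blocks}(a), it suffices to show that $\int_0^\infty b_j(t)\,dt\le\kappa n$, with $\kappa$ independent of the tree.

Let $R$ be the weight of a $t$-block. By Lemma~\ref{lem:blocks}(b), some $R'\in\{R,R-\one_j\}$ has positive coordinate sum and satisfies $\dd{R'\cdot\alpha}<2e^{-t}$. By Lemma~\ref{lem:dichotomy}, there is a constant $t_0>0$ such that either $|R|\ge ce^{t/4}$, or $\bar R'=b\,(n_l,1)$ with $b\ge1$ and $t\le n_l+t_0$.

The range $t\le n_1+t_0$ contributes at most $(n_1+t_0)n$ to the integral. For $k\ge2$, let $I_k=(n_{k-1}+t_0,\,n_k+t_0]$, and suppose that $t\in I_k$. In the second alternative we then have $l\ge k$. If $l>k$, then $|R|\ge n_{k+1}\ge e^{t-t_0}$. So, after decreasing $c$, every $t$-block is of one of three kinds:
\begin{enumerate}
\item $|R|\ge ce^{t/4}$;
\item $l=k$ and $b\ge2^k$, so that $|R|\ge2^kn_k$;
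\item $l=k$ and $b<2^k$, so that $n_k\le|R|\le2^{k+1}n_k$ and $1\le R_d\le2^k$.
\end{enumerate}
The $t$-blocks are disjoint and $I_k$ has length at most $n_k$. So the first kind contributes at most $4n/c$ to the integral, and the second at most $\sum_k2^{-k}n\le n$.

Choose $t_k\in I_k$ for which the number of blocks of the third kind is largest, and let $\mathcal T_k$ be the family of these $t_k$-blocks. The third kind contributes at most $\sum_kn_k\,\#\mathcal T_k$. Take a block $\mathfrak b\in\mathcal T_k$ and let $2\le i<k$. By Lemma~\ref{lem:blocks}(c), the blocks of $\mathcal T_i$ that meet $\mathfrak b$ are disjoint and contained in $\mathfrak b$. Each has a leaf labelled $d$, and $\mathfrak b$ has at most $2^k$ such leaves. So there are at most $2^k$ of them. Hence the number of leaves of $\mathfrak b$ covered by the earlier families is at most
\[
2^k\sum_{i<k}2^{i+1}n_i\le2^{2k+1}n_{k-1}\le\frac{n_k}2,
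\]
provided that $n_1$ is large. Remove these leaves from $\mathfrak b$. At least $n_k/2$ leaves remain, and the sets so obtained, for all $k$ and all $\mathfrak b$, are pairwise disjoint. Therefore $\sum_kn_k\,\#\mathcal T_k\le2n$.

This proves Condition~S. Rigidity follows from Theorem~\ref{thm:general}(i), and Theorem~\ref{thm:example} is proved. \qed

\begin{remark}\label{rem:germs}
Let $\lambda_j=e^{2\pi i\theta_j}$ and $\lambda=\operatorname{diag}(\lambda_1,\lambda_2)$. For a germ $w\mapsto\lambda w+B(w)$ of $(\C^2,0)$ with $B=O(|w|^2)$, the linearization equation is $h(\lambda v)-\lambda h(v)=B(h(v))$. Its divisors satisfy $|\lambda_1^{Q_1}\lambda_2^{Q_2}-\lambda_j|\ge c\,\varepsilon(Q)$. The majorant argument of Proposition~\ref{prop:base} applies, with $\hat A=0$ and with $\hat B/c$ in place of $\hat B$. So every such germ is holomorphically linearizable. By \eqref{eq:nk}, the pair $(\lambda_1,\lambda_2)$ violates Brjuno's condition. That condition is therefore not necessary in dimension two; for this question see \cite[\S3.7]{Ab}.
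\end{remark}

\end{document}
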